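\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}

\newcommand{\fkm}{\mathfrak m}
\newcommand{\fkp}{\mathfrak p}
\newcommand{\fkq}{\mathfrak q}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\Supp}{Supp}

\title[The Hayasaka--Hyry inequality]{A note on the Hayasaka--Hyry inequality for parameter modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Hayasaka and Hyry: the Buchsbaum--Rim function of a parameter module $N$ in $F=A^r$ is at least $e(F/N)\binom{\nu+d+r-1}{d+r-1}$ at every $\nu\ge0$, and equality at a single $\nu$ forces $A$ to be Cohen--Macaulay. We add a variable to one entry of the matrix of $N$ and use induction on the number of generators of $F/N$. Neither complexes nor determinantal ideals are needed.
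\end{abstract}

\maketitle

\section{Introduction}

Consider a free module $F=A^r$, $r>0$, over a Noetherian local ring $(A,\fkm)$ of dimension $d>0$, and identify $F$ with the linear forms of its symmetric algebra $S=\bigoplus_{\nu\ge0}S_\nu$. Given a submodule $N\subsetneq F$ of finite colength, write $N^\nu\subseteq S_\nu$ for the span of the products of $\nu$ elements of $N$. The \emph{Buchsbaum--Rim function} of $N$ is
$$\lambda_N(\nu)=\ell_A(S_{\nu+1}/N^{\nu+1})\qquad(\nu\ge0).$$
By \cite{BR}, there are integers $e_i(F/N)$ such that
$$\lambda_N(\nu)=\sum_{i=0}^{d+r-1}(-1)^ie_i(F/N)\binom{\nu+d+r-1-i}{d+r-1-i}$$
for large $\nu$, and $e(F/N)=e_0(F/N)$ is the \emph{Buchsbaum--Rim multiplicity}. One calls $N$ a \emph{parameter module} if it lies in $\fkm F$ and its minimal number of generators $\mu_A(N)$ is $d+r-1$.

Buchsbaum and Rim showed that $A$ is Cohen--Macaulay exactly when $\lambda_N(0)=e(F/N)$ for all parameter modules \cite[Corollary 4.5]{BR}. Over such a ring, Brennan, Ulrich and Vasconcelos computed the whole function $\lambda_N$ of a parameter module \cite[Theorem 3.4]{BUV}. For arbitrary $A$, Hayasaka and Hyry proved the following, first for $\nu=0$ in \cite{HH1} and then in general in \cite[Theorem 1.1]{HH2}.

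\begin{Theorem}[Hayasaka--Hyry]\label{main}
Every Noetherian local ring $A$ of dimension $d>0$ has the following two properties.
\begin{enumerate}
\item[$(1)$] If $r>0$ and $N$ is a parameter module in $F=A^r$, then
$$\ell_A(S_{\nu+1}/N^{\nu+1})\ge e(F/N)\binom{\nu+d+r-1}{d+r-1}\quad\text{for all }\nu\ge0.$$
\item[$(2)$] The ring $A$ is Cohen--Macaulay if and only if equality holds in $(1)$ for at least one choice of $r$, $N$ and $\nu$.
\end{enumerate}
\end{Theorem}

Letting $\nu$ grow in (1) gives \cite[Corollary 1.2]{HH2}:

\begin{Corollary}\label{e1}
Every parameter module $N$ in $F$ has $e_1(F/N)\le0$.
\end{Corollary}

Our purpose is to give an elementary proof of Theorem \ref{main}. The only earlier proof we know is that of \cite{HH2}, which replaces the matrix of $N$ by a generic one. It uses the dimensions and grades of generic determinantal ideals, a perfection theorem of Buchsbaum and Eisenbud \cite{BE}, the description of $e(F/N)$ as the Euler characteristic of the Eagon--Northcott complex \cite{BR,K}, and the Auslander--Buchsbaum formula.

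We use none of these. We add a variable $z$ to a single entry of the matrix. This writes $\lambda_N$ as a sum of Buchsbaum--Rim functions whose cokernels need fewer generators, plus a non-negative term of lower order. One summand is defined over $A[[z]]_{\fkm A[[z]]}$, and the Cohen--Macaulay property descends from that ring to $A$. Thus one induction proves the inequality, identifies the multiplicity, and settles the case of equality. Beyond basic dimension theory, we need two textbook facts:
\begin{enumerate}
\item[(a)] A parameter ideal $Q$ of $A$ satisfies $\ell_A(A/Q)=e(A/Q)$ if and only if $A$ is Cohen--Macaulay \cite[Theorem 17.11]{M}.
\item[(b)] If $A\to A'$ is a flat local homomorphism of Noetherian local rings and $A'$ is Cohen--Macaulay, then so are $A$ and $A'/\fkm A'$ \cite[Corollary to Theorem 23.3]{M}.
\end{enumerate}

The plan of deforming $N$ and then computing lengths at minimal primes comes from \cite{HH2}. Perturbing one entry and localizing at the extension of $\fkm$ is a device from the usual proof of the Eagon--Northcott bound on the heights of ideals of minors; see \cite[Theorem 13.10]{M}. What we add is the resulting recursion for $\lambda_N$, with an estimate of its error term that takes the place of the Euler characteristic.

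Section 2 treats ideals and cyclic cokernels, and recalls a length formula. The induction is carried out in Section 3, for a statement (Theorem \ref{general}) that makes no assumption on the dimension.

\section{Preliminaries}

We fix integers $n\ge r>0$. From now on $(A,\fkm)$ is a Noetherian local ring of any dimension, and $N\subsetneq F=A^r$ is a submodule of finite colength generated by $n$ elements. The generators need not be minimal, and $N$ need not lie in $\fkm F$. If $N_\fkp=F_\fkp$, then $(S_{\nu+1}/N^{\nu+1})_\fkp=0$; in particular $\lambda_N(\nu)$ is finite. We put $\NN=\{0,1,2,\dots\}$ and use multi-index notation. All $O$-estimates refer to $\nu\to\infty$.

For ideals we use the standard filtration by a monomial order, a method that goes back to Macaulay.

\begin{Lemma}\label{ideal}
Let $Q=(a_1,\dots,a_n)$ be an $\fkm$-primary ideal. There is an integer $c$ such that the function
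$$\delta_Q(\nu)=\ell_A(A/Q^{\nu+1})-c\binom{\nu+n}{n}$$
is non-negative on $\NN$ and is $O(\nu^{n-1})$. If $\delta_Q(\nu)=0$ for some $\nu\ge0$, then $A$ is Cohen--Macaulay.
\end{Lemma}

\begin{proof}
Order $\NN^n$ by total degree, breaking ties lexicographically, and put
$$Q_\alpha=(a^\beta\mid\beta>\alpha),\qquad C_\alpha=(Aa^\alpha+Q_\alpha)/Q_\alpha .$$
The modules $C_\alpha$ with $|\alpha|\le\nu$ are the successive quotients of a filtration of $A/Q^{\nu+1}$, and $C_0=A/Q$. The order is compatible with addition, so multiplication by $a^\beta$ maps $C_\alpha$ onto $C_{\alpha+\beta}$.

Let $c=\ell_A(C_\gamma)$ be the least of all the lengths $\ell_A(C_\alpha)$. Then $c\le\ell_A(C_\alpha)\le\ell_A(A/Q)$ for every $\alpha$, and $\ell_A(C_\alpha)=c$ for $\alpha\in\gamma+\NN^n$. Hence the terms of the sum
$$\delta_Q(\nu)=\sum_{|\alpha|\le\nu}\bigl(\ell_A(C_\alpha)-c\bigr)$$
are non-negative and bounded. For $\nu\ge|\gamma|$, the number of non-zero terms is at most $\binom{\nu+n}{n}-\binom{\nu-|\gamma|+n}{n}=O(\nu^{n-1})$. This proves the first assertion.

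If $\delta_Q(\nu)=0$ for some $\nu$, the term $\alpha=0$ gives $c=\ell_A(A/Q)>0$. The Hilbert--Samuel polynomial of $Q$ then has degree $n$, so $Q$ is a parameter ideal with $e(A/Q)=c=\ell_A(A/Q)$. Now apply (a).
\end{proof}

The direct sum decomposition in the next proof also occurs in the proof of \cite[Proposition 2.4]{HH2}.

\begin{Lemma}\label{cyclic}
Suppose that $F/N$ is cyclic, and put $A'=A[[y_1,\dots,y_{r-1}]]$. Then $A'$ has an ideal $\fkq$, generated by $n$ elements and primary to the maximal ideal, such that $\lambda_N(\nu)=\ell_{A'}(A'/\fkq^{\nu+1})$ for all $\nu\ge0$.
\end{Lemma}

\begin{proof}
The image of $N$ in $F/\fkm F$ is a hyperplane. Hence $r-1$ of the generators of $N$, say $T_1,\dots,T_{r-1}$, extend to a basis $T_1,\dots,T_r$ of $F$. Subtracting multiples of them from the other generators gives
$$N=AT_1+\dots+AT_{r-1}+QT_r,$$
where $Q$ is an $\fkm$-primary ideal with $n-r+1$ generators. Take $\fkq=(Q,y_1,\dots,y_{r-1})$. Reading off the coefficients of the monomials $T_1^{\alpha_1}\cdots T_{r-1}^{\alpha_{r-1}}T_r^{\nu+1-|\alpha|}$ on the left and $y^\alpha$ on the right, we get
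$$S_{\nu+1}/N^{\nu+1}\ \cong\bigoplus_{\alpha\in\NN^{r-1},\ |\alpha|\le\nu}A/Q^{\nu+1-|\alpha|}\ \cong\ A'/\fkq^{\nu+1}.$$
Lengths over $A$ and $A'$ agree, since the residue fields do.
\end{proof}

The last lemma is the familiar associativity formula for multiplicities in dimension one.

\begin{Lemma}\label{length}
Let $B$ be a Noetherian local ring, $z\in B$ a non-unit, and $M$ a finitely generated $B$-module with $\ell_B(M/zM)<\infty$. Then the non-maximal primes $\fkp\in\Supp M$ are minimal in $\Supp M$, the numbers $m_\fkp=\ell_B(B/(\fkp+zB))$ are positive integers, and, summing over these finitely many primes,
$$\ell_B(M/zM)=\ell_B(0:_Mz)+\sum_\fkp m_\fkp\,\ell_{B_\fkp}(M_\fkp).$$
\end{Lemma}

\begin{proof}
No non-maximal prime of $\Supp M$ contains $z$. Hence $\dim M\le1$, and the lengths $m_\fkp$ and $\ell_B(0:_Mz)$ are finite. By the snake lemma, $\ell_B(M/zM)-\ell_B(0:_Mz)$ is the sum of the corresponding differences for the factors of a prime filtration of $M$. The residue field contributes $0$. For non-maximal $\fkp$, the factor $B/\fkp$ contributes $m_\fkp$ and occurs $\ell_{B_\fkp}(M_\fkp)$ times.
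\end{proof}

\section{Proof of Theorem \ref{main}}

We show that Lemma \ref{ideal} remains true in every rank.

\begin{Theorem}\label{general}
Let $A$ be a Noetherian local ring, let $n\ge r>0$, and let $N\subsetneq F=A^r$ be a submodule of finite colength generated by $n$ elements. There is an integer $c_N$ such that the function
$$\delta_N(\nu)=\lambda_N(\nu)-c_N\binom{\nu+n}{n}$$
is non-negative on $\NN$ and is $O(\nu^{n-1})$. If $\delta_N(\nu)=0$ for some $\nu\ge0$, then $A$ is Cohen--Macaulay.
\end{Theorem}

\begin{proof}
We use induction on $s=\mu_A(F/N)$, for all rings $A$ at once. The case $s=1$ follows from Lemmas \ref{cyclic} and \ref{ideal}, together with (b).

Let $s\ge2$, and let $f_1,\dots,f_n$ generate $N$. Their images in $F/\fkm F$ span a space of dimension $r-s<n$, so we may number them in such a way that $f_1\in Af_2+\dots+Af_n+\fkm F$. Choose a standard basis vector $u$ of $F$ outside $N+\fkm F$, and set
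$$B=A[[z]],\qquad G=B^r,\qquad L=B(f_1+zu)+Bf_2+\dots+Bf_n\subseteq G.$$
Let $P$ be the symmetric algebra of $G$ over $B$, and put $M_\nu=P_{\nu+1}/L^{\nu+1}$. Then
$$M_\nu/zM_\nu\cong S_{\nu+1}/N^{\nu+1}\quad\text{and}\quad\Supp M_\nu\subseteq\Supp(G/L).$$
Let $\Lambda$ be the set of non-maximal primes in $\Supp(G/L)$. By Lemma \ref{length} for $M_0=G/L$, this set is finite, and $L_\fkp\subsetneq G_\fkp$ has finite colength for each $\fkp\in\Lambda$. The same lemma for $M_\nu$ gives
\begin{equation}\label{rec}
\lambda_N(\nu)=\kappa(\nu)+\sum_{\fkp\in\Lambda}m_\fkp\,\lambda_{L_\fkp}(\nu),\qquad\text{where }\kappa(\nu)=\ell_B(0:_{M_\nu}z).\tag{$\ast$}
\end{equation}

\smallskip
\noindent\emph{Claim 1: $\kappa(\nu)=O(\nu^{n-1})$.}

Let $R=\bigoplus_{\nu\ge0}L^\nu\subseteq P$. As $z$ is a non-zero-divisor on $P$, multiplication by $z$ identifies $0:_{M_\nu}z$ with $(zP_{\nu+1}\cap L^{\nu+1})/zL^{\nu+1}$. This is the component of degree $\nu+1$ of the ideal $K=(zP\cap R)/zR$ of $R/zR$, and $K_0=0$. The $A$-algebra $R/zR$ is generated by $n$ elements $g_1,\dots,g_n$ of degree one. It is therefore Noetherian, and $K$ has finitely many homogeneous generators $w_i$. So $K_{\nu+1}$ is the sum of the $O(\nu^{n-1})$ modules $Ag^\alpha w_i$ with $|\alpha|=\nu+1-\deg w_i$. Each has length at most $\ell_A(Aw_i)$, which is finite because all components of $K$ have finite length.

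\smallskip
\noindent\emph{Claim 2: $\fkm B\in\Lambda$, and $\mu_{B_\fkp}(G_\fkp/L_\fkp)<s$ for all $\fkp\in\Lambda$.}

Put $k=A/\fkm$. Since $B/\fkm B=k[[z]]$, the only non-maximal prime of $B$ containing $\fkm$ is $\fkm B$. Over its residue field $k((z))$, the vectors $f_1+zu,f_2,\dots,f_n$ span the same space as $u,f_2,\dots,f_n$, by the choice of $f_1$. This space has dimension $r-s+1$, by the choice of $u$. So $(G/L)_{\fkm B}$ needs exactly $s-1>0$ generators. Any other $\fkp\in\Lambda$ does not contain $\fkm$. Since a power of $\fkm$ kills $F/N$, the elements $f_1,\dots,f_n$ then generate $G_\fkp$, and so $u$ alone generates $G_\fkp/L_\fkp$.

\smallskip
By Claim 2, the induction hypothesis applies to each $L_\fkp$ with $\fkp\in\Lambda$. Put $c_N=\sum_{\fkp\in\Lambda}m_\fkp c_{L_\fkp}$. Then \eqref{rec} becomes
\begin{equation}\label{defect}
\delta_N(\nu)=\kappa(\nu)+\sum_{\fkp\in\Lambda}m_\fkp\,\delta_{L_\fkp}(\nu).\tag{$\ast\ast$}
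\end{equation}
By Claim 1 and induction, every term on the right is non-negative and $O(\nu^{n-1})$. If $\delta_N(\nu)=0$, then every term vanishes at $\nu$, in particular the one with $\fkp=\fkm B$. Hence $B_{\fkm B}$ is Cohen--Macaulay by induction, and so is $A$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} to a parameter module $N$, with $n=d+r-1$. Since $\delta_N(\nu)=O(\nu^{n-1})$, the definition of the multiplicity gives $c_N=e(F/N)$. This proves (1), and shows that one equality makes $A$ Cohen--Macaulay. Conversely, if $A$ is Cohen--Macaulay, then (a) gives equality for $r=1$, $\nu=0$ and any parameter ideal.
\end{proof}

The proof of Theorem \ref{main} is complete. We end with two by-products of the induction.

\begin{Remarks}
(1) In \cite[Theorem 3.1]{HH2}, Theorem \ref{main} is extended to the functions
$$\lambda^t_N(\nu)=\ell_A\bigl(S_{\nu+t}/N^\nu W(N)\bigr)\qquad(t\ge0),$$
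where $W(N)=NS_{t-1}$ if $t\ge1$, and $W(N)$ is the $0$-th Fitting ideal of $F/N$ if $t=0$. Our argument gives this as well, because Theorem \ref{general} holds for $\lambda_N^t$ with the same constant $c_N$.

Indeed, in the situation of Lemma \ref{cyclic} the Fitting ideal is $Q$, and comparing coefficients shows that $S_{\nu+t}/N^\nu W(N)$ is the direct sum displayed there, whatever $t$ is. Thus $\lambda^t_N=\lambda_N$ when $s=1$. For $s\ge2$ take $M_\nu=P_{\nu+t}/L^\nu W(L)$. This construction commutes with localization and with reduction modulo $z$, and $\Supp M_\nu\subseteq\Supp(G/L)$. So \eqref{rec} holds for $\lambda^t$ with the same $\Lambda$ and $m_\fkp$. In Claim 1, replace $K$ by $(zP\cap E)/zE$, where $E=\bigoplus_\nu L^\nu W(L)$. This module is finitely generated over $R/zR$ because $E$ is finitely generated over $R$. The rest is unchanged.

\smallskip
(2) Recall that $A$ is \emph{unmixed} if $\dim\widehat A/\fkp=\dim A$ for all associated primes $\fkp$ of the completion $\widehat A$. By \cite[Theorem 2.1]{GGHOPV}, an unmixed local ring of positive dimension is Cohen--Macaulay if $e_1$ vanishes for some parameter ideal. The analogue for modules is raised in \cite{V} (see Conjecture 2.5.14 and the discussion there), and \eqref{defect} reduces it to the case of ideals: \emph{if $A$ is unmixed, $d>0$, and $e_1(F/N)=0$ for some parameter module $N$, then $A$ is Cohen--Macaulay.}

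To see this, we may assume that $A$ is complete. By \eqref{defect} we have $\delta_N\ge\delta_{L_{\fkm B}}$, and $\dim B_{\fkm B}=d$. Take this step $r-1$ times and then apply Lemma \ref{cyclic}. We obtain a flat local extension $A'$ of $A$ of dimension $n=d+r-1$, and a parameter ideal $\fkq$ of $A'$ with $\delta_N\ge\delta_\fkq\ge0$. Therefore
$$0=e_1(F/N)\le e_1(A'/\fkq)\le0.$$
By the quoted theorem and (b), it remains to check that $A'$ is unmixed. Write $A=D/I$ with $D$ regular local, so that all associated primes of $I$ have the same height $h$. Apply to $D$ the power series extensions and localizations that lead from $A$ to $A'$, and complete. This gives a flat local map $D\to D'$ of regular local rings with $D'/ID'=\widehat{A'}$, and all its fibres are Cohen--Macaulay by (b). By flatness, an associated prime of $ID'$ lies over an associated prime of $I$ and is associated in its fibre \cite[Theorem 23.2]{M}. It is therefore minimal in that fibre, and so has height $h$. Hence $A'$ is unmixed.
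\end{Remarks}

\end{document}
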